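\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{sketch}{Sketch of the proof}

\renewcommand{\o}{{\mathcal O}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\gm}{{\mathbb G}_m}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}

\title[Conic bundles over non-lc bases]
{Terminal conic bundles over non-log canonical bases in every characteristic $p>0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every positive characteristic we construct conic bundles whose total space has a single terminal singular point and whose base is not log canonical. Their dimension is $O(\sqrt p)$. Then we give applications to the rationality of the base and to images of Fano varieties.
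\end{abstract}
\maketitle

\section{Introduction}

In characteristic $0$, the base of a klt Mori fiber space is klt \cite{Fuj99, Amb05}. More is true when the fibers are curves. The base of a terminal 3-fold conic bundle has Du~Val singularities \cite{MP08}. In every dimension, the base of a conic bundle with canonical singularities is $\frac12$-lc; this was conjectured by Shokurov and proved in \cite{HJL22}.

In characteristic $p>5$, Bernasconi and Koll\'ar \cite{BK23} use their vanishing theorems to prove that the base of a klt 3-fold conic bundle has rational singularities. They expect it to be klt for large $p$, and they discuss two kinds of counterexamples to more general statements. Tanaka's klt conic bundles \cite{Tan20} have strictly lc bases, and they need $p\leq 3$. The terminal Mori fiber spaces of \cite{BK23} have non-lc bases for all $p\geq5$, and their fibers have dimension $p$.

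This suggests that the base should be klt once $p$ is large compared with the dimension of the fibers. Such a statement is most plausible for conic bundles, where weak canonical bundle formulas are available \cite{CTX15, Wit21}. We show that it fails for conic bundles, for every $p$.

\begin{defn}[Conic bundles]\label{cb.defn}
We work over an algebraically closed field $k$ of characteristic $p>0$. A {\it conic bundle} is a projective morphism $f\colon X\to Z$ of normal varieties such that
\begin{enumerate}
\item $f_*\o_X=\o_Z$ and every fiber has dimension 1,
\item $X$ is $\q$-factorial, $\rho(X/Z)=1$ and $-K_X$ is $f$-ample.
\end{enumerate}
\end{defn}

\begin{thm}\label{main.thm}
For every prime $p$ there is a conic bundle $f\colon X\to Z$ with the following properties.
\begin{enumerate}
\item $X$ is terminal, and it is smooth outside one point.
\item $Z$ is $\q$-factorial and smooth outside one point $z$, but it is not log canonical.
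\item $f$ has a section and it is a $\p^1$-bundle over $Z\setminus\{z\}$.
\item $\dim X\leq \sqrt{2p}+3\sqrt[4]{p}+3$.
\end{enumerate}
\end{thm}

If we drop the bound on the dimension, the minimal log discrepancy of $X$ at its singular point can be made arbitrarily large; see Remark~\ref{mld.rem}.

In Section~\ref{app.sec} we give two variants. The first shows that the rationality theorem of \cite{BK23} does not extend to conic bundles of arbitrary dimension, in any characteristic.

\begin{thm}\label{rat.thm}
For every prime $p$ and every $N\geq 2$ there is a terminal conic bundle $X\to Z$ with $\dim X\leq \sqrt{2p}+3\sqrt[4]{p}+7$ such that $K_Z$ is Cartier, and a proper birational morphism $g\colon Z'\to Z$ from a normal variety such that $\omega_Z/g_*\omega_{Z'}$ has length $\geq N$ at some point of the scheme $Z$.
\end{thm}

In characteristic $0$, the image of a klt Fano variety under a contraction is of Fano type \cite{PS09}. This also fails for conic bundles.

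\begin{thm}\label{fano.thm}
For every prime $p$ there is a projective klt Fano variety $\bar X$ with $\dim \bar X\leq \sqrt{2p}+3\sqrt[4]{p}+3$ and a conic bundle $\bar X\to\bar Z$ such that $\bar Z$ is $\q$-factorial and not log canonical.
\end{thm}

\begin{rem}
We do not settle the central question in this area, which is whether klt singularities of a {\it fixed} dimension are rational, and the bases of their Mori fiber spaces klt, for $p\gg0$. Our results show that a bound for the second statement must depend on the total dimension, and must grow at least quadratically, already for conic bundles. By Proposition~\ref{sharp.prop}, our method can not give faster growth.
\end{rem}

\begin{sketch}
We take $Z=W/\delta$, where $W$ is an affine space and $\delta$ is a vector field with $\delta^p=0$. Then $X$ is the quotient of $W\times\p^1$ by $\delta+t^2\partial_t$.

If the vector field increases the order of vanishing along a divisor $E$ by $s$, then passing to the quotient decreases the log discrepancy of $E$ by $(p-1)s$; see Lemma~\ref{discr.lem}. On the other hand, $s>0$ forces the coordinate functions to vanish to high order along $E$. We choose $W=V\times\A^2$ such that the coordinates of $V$ contribute at least $(p-2)s$, with equality for some $E$. The coordinates of $\A^2$ contribute an amount that is positive but can be much less than $s$. Thus $Z$ is not lc. On $X$, the coordinate $t$ supplies the missing $s$, and the contribution of $\A^2$ makes $X$ terminal.

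Wild quotients with terminal singularities go back to Yasuda \cite{Yas19}, whose examples already have dimension about $\sqrt{2p}$, and to Totaro \cite{Tot24}. Quotients by vector fields are studied from this point of view by Tonini--Yasuda \cite{TY} and by Posva \cite{Pos23, Pos25}. The discrepancy formula, and the use of Jordan blocks and of $\sum x_i^2\partial_{x_i}$, come from these works. The new step is to balance the contributions so that a single $\p^1$ turns a non-lc singularity into a terminal one.
\end{sketch}

\section{Preliminaries}

We follow \cite{Kol13} for the singularities of the Minimal Model Program. For a divisor $E$ over $W$, we write $v_E$ for its valuation and $A(E,W)$ for its log discrepancy. If $x_1,\dots,x_n$ are coordinates on $\A^n$, then $\bigl(\A^n,(x_1\cdots x_n=0)\bigr)$ is lc. Thus
\begin{equation}\label{snc.eq}
A(E,\A^n)\geq v_E(x_1)+\cdots+v_E(x_n),
\end{equation}
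and equality holds for monomial valuations.

\subsection{Quotients by derivations}

\begin{say}\label{quot.say}
Let $W$ be a normal variety and $\delta\neq0$ a $k$-derivation of $k(W)$ such that $\delta^p\in k(W)\cdot\delta$. The quotient $Q=W/\delta$ has the same topological space as $W$, and $\o_Q=\o_W\cap\ker\delta$. It is a normal variety and $\pi\colon W\to Q$ is finite and purely inseparable of degree $p$. Since $\o_W^p\subset\o_Q$, if $W$ is $\q$-factorial then so is $Q$.

Let $E\subset W$ be a prime divisor with local ring $\o_{W,E}$ and uniformizer $\tau$. Write $\delta=\tau^{a(E)}\delta'$, where $\delta'(\o_{W,E})$ is contained in $\o_{W,E}$ but not in $(\tau)$. Set $(\delta):=\sum a(E)E$. We call $E$ {\it invariant} if $\delta'(\tau)\in(\tau)$. Put $e(E)=1$ if $E$ is invariant and $e(E)=p$ otherwise. By \cite{RS76} (see also \cite{Eke87, Pos23}),
\begin{equation}\label{rs.eq}
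K_W\sim\pi^*K_Q+(p-1)(\delta)\qtq{and}\pi^*\bigl(\pi(E)\bigr)=e(E)\,E.
\end{equation}
\end{say}

\begin{defn}\label{shift.defn}
The {\it shift} of $\delta$ along a divisor $E$ over $W$ is
$$
s(E):=\min\bigl\{v_E(\delta h)-v_E(h):\ h\in k(W)^*\bigr\}.
$$
\end{defn}

\begin{lem}\label{shift.lem}
Let $E$ be a divisor over $W$ and set $v=v_E$.
\begin{enumerate}
\item If $E$ is invariant then $s(E)=a(E)$. Otherwise $s(E)=a(E)-1$.
\item Assume that $E$ is not invariant. Then $v(\delta h)=v(h)+s(E)$ if and only if $p\nmid v(h)$.
\item If $\delta^p=0$ and $E$ is not invariant, then $s(E)\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $h=\tau^ju$, where $u$ is a unit. Then
$$
\frac{\delta'h}{h}=j\,\frac{\delta'\tau}{\tau}+\frac{\delta'u}{u}.
$$
If $E$ is not invariant, this has a simple pole for $p\nmid j$ and it is regular for $p\mid j$. If $E$ is invariant, it is always regular. In the latter case pick a regular $h$ such that $\delta'h$ is a unit. Then $h\notin(\tau)$, so $\delta'h/h$ is a unit. This gives (1) and (2).

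If $E$ is not invariant and $s(E)=0$, then (2) gives $v(\delta^j\tau)=1$ for every $j$. Thus $\delta^p\neq0$.
\end{proof}

The next formula is a form of the discrepancy computation in \cite{Pos23}.

\begin{lem}\label{discr.lem}
Assume that $W$ is smooth and $(\delta)=0$. The divisors $E$ over $W$ correspond bijectively to the divisors $\bar E$ over $Q=W/\delta$, they have the same centers, and
$$
e(E)\,A(\bar E,Q)=A(E,W)-(p-1)\,s(E).
$$
\end{lem}

\begin{proof}
Valuations extend uniquely along purely inseparable extensions, which gives the bijection. Choose a proper birational morphism $g\colon W'\to W$ with $W'$ normal and $E\subset W'$. Let $\pi'\colon W'\to Q'=W'/\delta$ and $\bar g\colon Q'\to Q$ be the induced maps. The $\q$-divisors
$$
K_{W'}-g^*K_W-(p-1)(\delta)_{W'}\qtq{and}\pi'^*\bigl(K_{Q'}-\bar g^*K_Q\bigr)
$$
are $g$-exceptional, and they are $\q$-linearly equivalent by (\ref{rs.eq}). Hence they are equal. Comparing the coefficients of $E$, we get
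$$
A(E,W)-1-(p-1)\,a(E)=e(E)\bigl(A(\bar E,Q)-1\bigr).
$$
Now use Lemma~\ref{shift.lem}(1).
\end{proof}

\subsection{Vector fields without zeros}

\begin{lem}\label{free.lem}
Let $W$ be smooth and $\delta$ a nowhere vanishing vector field with $\delta^p=0$. Set $Q=W/\delta$.
\begin{enumerate}
\item Locally on $W$ there is a function $g$ with $\delta g=1$. For any such $g$ we have $\o_W=\bigoplus_{j<p}\o_Q\,g^j$. In particular, $Q$ is smooth.
\item If $\omega_W$ has a generator $\Omega$ whose Lie derivative along $\delta$ is $0$, then $\omega_Q\cong\o_Q$.
\end{enumerate}
\end{lem}

\begin{proof}
Given a closed point, pick $h$ vanishing there such that $\delta h$ is a unit. Then $u:=\delta^{p-1}(h^{p-1})\equiv(p-1)!\,(\delta h)^{p-1} \bmod h$ is a unit and $\delta u=0$. Take $g:=\delta^{p-2}(h^{p-1})/u$.

If $\delta^{j+1}b=0$ for some $j<p$, then $b-\delta^j(b)g^j/j!$ is killed by $\delta^j$. Thus $1,g,\dots,g^{p-1}$ generate $\o_W$ over $\o_Q$. Applying powers of $\delta$ shows that they are independent. So $W\to Q$ is flat and $Q$ is smooth, proving (1).

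Since $\o_W=\o_Q[T]/(T^p-g^p)$ is smooth, the form $d(g^p)$ on $Q$ has no zeros. Complete $g^p$ to \'etale coordinates $g^p,z_2,\dots,z_n$ on $Q$. Then $g,z_2,\dots,z_n$ are \'etale coordinates on $W$ and $\delta=\partial/\partial g$. Write $\Omega=\phi\,dg\wedge dz_2\wedge\dots\wedge dz_n$. The assumption says that $\delta\phi=0$, so
$$
\eta:=\phi\,d(g^p)\wedge dz_2\wedge\dots\wedge dz_n
$$
is a local generator of $\omega_Q$. Changing the $z_i$ multiplies both wedge products by the same Jacobian. Replacing $g$ by $g+\psi$ with $\psi\in\o_Q$ changes neither of them. Thus the forms $\eta$ glue.
\end{proof}

\section{Conic bundles over non-lc bases}\label{main.sec}

\subsection{The construction}

\begin{say}[Blocks]\label{block.say}
Let $1\leq d<p$. The {\it linear block} of size $d$ is $\A^{d+1}$, with coordinates $x_0,\dots,x_d$ and the vector field
$$
\delta x_j=x_{j+1},\qquad x_{d+1}:=0.
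$$
The {\it projective block} of size $d$ is $\A^d$, with coordinates $u_j=x_j/x_0$ for $1\leq j\leq d$ and the induced vector field
$$
\delta u_j=u_{j+1}-u_1u_j,\qquad u_{d+1}:=0.
$$
In both cases $\delta^p=0$, since $\delta^p$ is a derivation that kills every $x_j$. At a zero of the projective block we have $u_j=u_1^j$ and $u_1^{d+1}=0$, so the origin is its only zero.

We call $j$ the {\it level} of the coordinate $x_j$ or $u_j$. Then $\delta$ is homogeneous of degree 1 for the grading by levels, and the levels add up to $\binom{d+1}{2}$.
\end{say}

\begin{say}[The data]\label{data.say}
Choose positive integers $d_1,\dots,d_\ell$ such that
$$
\textstyle\sum_i\binom{d_i+1}{2}=p-2.
$$
Let $V$ be the product of blocks of these sizes, either all linear or all projective. For $p=2$ it is a point.

We can arrange that
\begin{equation}\label{size.eq}
\ell\leq4\qtq{and}\textstyle\sum_i d_i\leq\sqrt{2p}+3\sqrt[4]{p}.
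\end{equation}
Indeed, take $d_1$ as large as possible. The remainder $R$ satisfies $R\leq d_1\leq\sqrt{2p}$. By a theorem of Gauss, $R$ is a sum of at most three triangular numbers. Their sizes add up to at most $\sqrt{6R}\leq3\sqrt[4]{p}$.

Next choose coprime integers $m_1,m_2\geq2$, not divisible by $p$, such that $m_1+m_2>p$. For instance, for any $N\geq2$ we can take
\begin{equation}\label{m.eq}
m_1=Np-1\qtq{and}m_2=(N+1)p-1.
\end{equation}
Let $y_1,y_2$ be coordinates on $\A^2$ and $t$ an affine coordinate on $\p^1$. Let $\delta_V$ be the sum of the vector fields of the blocks, and set
\begin{align*}
W&:=V\times\A^2, & \delta&:=\delta_V+y_1^{m_1+1}\partial_{y_1}+y_2^{m_2+1}\partial_{y_2},\\
\widetilde W&:=W\times\p^1, & \tilde\delta&:=\delta+t^2\partial_t.
\end{align*}

If $p\nmid m$, then the $p$-th power of $y^{m+1}\partial_y$ sends $y$ to $\prod_{j=0}^{p-1}(1+jm)\,y^{pm+1}=0$. The summands commute, so $\delta^p=0$ and $\tilde\delta^p=0$. Since $\tilde\delta(1/t)=-1$, the vector field $\tilde\delta$ is regular and it has no zeros along $t=\infty$. The zeros of $\delta$ lie in $(y_1=y_2=0)$ and those of $\tilde\delta$ lie in $(y_1=y_2=t=0)$. Thus Lemma~\ref{discr.lem} applies to both. The projection induces
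$$
f\colon X:=\widetilde W/\tilde\delta\longrightarrow Z:=W/\delta.
$$
\end{say}

\begin{lem}\label{cb.lem}
The morphism $f$ is a conic bundle with a section, and $Z$ is $\q$-factorial. The open set $Z^\circ\subset Z$ where $\delta$ does not vanish is smooth, and $f$ is a $\p^1$-bundle over it.
\end{lem}

\begin{proof}
Both $X$ and $Z$ are $\q$-factorial by (\ref{quot.say}). The morphism $(f,t^p)\colon X\to Z\times\p^1$ is finite, so $f$ is projective. The regular functions on $X$ are the functions on $W$ killed by $\delta$, and $Z$ is affine, so $f_*\o_X=\o_Z$.

The quotient map $\pi\colon W\times\p^1\to X$ is finite and bijective. Thus the fibers of $f$ are the images of the curves $\{w\}\times\p^1$, and $\rho(X/Z)=1$. By (\ref{rs.eq}) we have $\pi^*K_X\sim K_{\widetilde W}$, so $-K_X$ is $f$-ample. The ideal $(t)$ is preserved by $\tilde\delta$, so $W\times\{0\}\subset\widetilde W$ descends to a section of $f$.

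By Lemma~\ref{free.lem}, $Z^\circ$ is smooth, and locally over it there is a $g\in\o_W$ with $\delta g=1$. The powers $1,g,\dots,g^{p-1}$ form a basis both of $\o_W$ over $\o_Z$ and of $\o_{\widetilde W}$ over $\o_X$. Hence $X\times_ZW=W\times\p^1$ over $Z^\circ$. By flat descent, $f$ is smooth over $Z^\circ$ with geometric fibers $\p^1$. Since it has a section, it is a $\p^1$-bundle there.
\end{proof}

\subsection{Singularities of the total space}

\begin{prop}\label{term.prop}
$X$ is terminal.
\end{prop}

\begin{proof}
By Lemma~\ref{free.lem}, $X$ is smooth outside the zeros of $\tilde\delta$. So let $E$ be a divisor over $\widetilde W$ whose center lies in $(y_1=y_2=t=0)$. We need to show that $A(\bar E,X)>1$. Write $v=v_E$, and let $s$ and $e$ be the invariants of $\tilde\delta$ along $E$. Note that $A(E,\widetilde W)\geq3$ by (\ref{snc.eq}).

Assume first that $s\leq0$. If $E$ is invariant, then $A(\bar E,X)\geq3$ by Lemma~\ref{discr.lem}. Otherwise $s\leq-1$ by Lemma~\ref{shift.lem}(3), hence $p\,A(\bar E,X)\geq3+(p-1)>p$.

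Assume next that $s>0$. We claim that every coordinate of $V$ of level $j$ has valuation $\geq js$. For a linear block this follows from $v(x_0)\geq0$ and $x_{j+1}=\tilde\delta x_j$. For a projective block of size $d$, the relation $\tilde\delta u_d=-u_1u_d$ gives $v(u_1)\geq s$. Then $u_{j+1}=\tilde\delta u_j+u_1u_j$ gives the claim by induction. Similarly, $\tilde\delta t=t^2$ gives $v(t)\geq s$.

The levels add up to $p-2$, so (\ref{snc.eq}) yields
$$
A(E,\widetilde W)\geq(p-2)s+s+v(y_1)+v(y_2).
$$
By Lemma~\ref{discr.lem},
\begin{equation}\label{key.eq}
e\,A(\bar E,X)\geq v(y_1)+v(y_2)\geq2.
\end{equation}
This settles the case when $E$ is invariant.

If $E$ is not invariant, it is enough to check that $v(y_1)+v(y_2)>p$. This is clear if $p$ divides one of the $v(y_i)$. Otherwise Lemma~\ref{shift.lem}(2), applied to $\tilde\delta y_i=y_i^{m_i+1}$, gives
$$
m_1v(y_1)=s=m_2v(y_2).
$$
Since $m_1,m_2$ are coprime, we get $v(y_1)+v(y_2)\geq m_2+m_1>p$.
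\end{proof}

\subsection{Singularities of the base}

\begin{say}[The weights]\label{weights.say}
Set $M:=m_1m_2$. Give each coordinate of $V$ of level $j$ the weight $jM$, and give $y_1,y_2$ the weights $m_2,m_1$. Then $\delta$ is homogeneous of degree $M$. The weights have no common factor, so they define a monomial divisor $F$ over $W$. It satisfies
$$
A(F,W)=(p-2)M+m_1+m_2.
$$
\end{say}

\begin{prop}\label{base.prop}
The divisor $F$ is invariant and
$$
A(\bar F,Z)=m_1+m_2-m_1m_2<0.
$$
In particular, $Z$ is not log canonical.
\end{prop}

\begin{proof}
By homogeneity, $v_F(\delta h/h)\geq M$ for every nonzero polynomial $h$. Logarithmic derivatives are additive, so the same holds for rational functions. For $h=y_1^{m_1}/y_2^{m_2}$ we have $v_F(h)=0$, and
$$
\delta h/h=m_1y_1^{m_1}-m_2y_2^{m_2}
$$
has valuation exactly $M$. Thus $s(F)=M$, and $F$ is invariant by Lemma~\ref{shift.lem}(2). Lemma~\ref{discr.lem} now gives the formula. The result is negative since $m_1,m_2\geq2$ are coprime.
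\end{proof}

\begin{proof}[Proof of Theorem~\ref{main.thm}]
Use projective blocks satisfying (\ref{size.eq}). Then $\delta$ and $\tilde\delta$ each have only one zero, so $Z$ and $X$ are smooth outside one point. We have $\dim X=\sum d_i+3$. The other claims are Lemma~\ref{cb.lem} and Propositions~\ref{term.prop} and \ref{base.prop}.
\end{proof}

\begin{rem}\label{mld.rem}
Add further coordinates $y_3,\dots,y_r$ to $W$, with $\delta y_i=y_i^{M+1}$. The proof of (\ref{key.eq}) gives $e\,A(\bar E,X)\geq\sum v(y_i)\geq r$ if $s>0$, and the same bound is immediate if $s\leq0$. So every divisor centered at the singular point of $X$ has log discrepancy $\geq r/p$. If the new coordinates get weight 1, then $A(\bar F,Z)=m_1+m_2+r-2-m_1m_2$. This is negative for large $m_1,m_2$.
\end{rem}

\section{Applications}\label{app.sec}

\subsection{Non-rational bases}

\begin{proof}[Proof of Theorem~\ref{rat.thm}]
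Use linear blocks satisfying (\ref{size.eq}), and take $m_1,m_2$ as in (\ref{m.eq}). Then $\dim X=\sum d_i+\ell+3$, and $X$ is terminal by Proposition~\ref{term.prop}.

The linear blocks have divergence $0$. So does $y_i^{m_i+1}\partial_{y_i}$, since $p\mid m_i+1$. By Lemma~\ref{free.lem}(2), $\omega_{Z^\circ}$ is trivial. The complement of $Z^\circ$ has codimension $\geq2$, so $\omega_Z$ is free. Let $\eta$ be a generator.

Let $g\colon Z'\to Z$ be a proper birational morphism from a normal variety that contains $\bar F$, and let $R$ be the local ring of $Z$ at the center of $\bar F$. Set $c:=m_1m_2-m_1-m_2$. By Proposition~\ref{base.prop}, $\eta$ has a pole of order $c+1$ along $\bar F$, and $v_{\bar F}$ is the restriction of $v_F$. Thus the stalk of $\omega_Z/g_*\omega_{Z'}$ surjects onto
$$
R\big/\{h\in R: v_F(h)>c\}.
$$
The length of this module is at least the number of values that $v_F$ takes on $R$ in $[0,c]$. The elements $y_2^{pj}\in R$ have values $pjm_1$. Since $m_2\leq2m_1$, we have
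$$
c\geq m_1(m_2-3)\geq(N-1)\,p\,m_1.
$$
So $j=0,\dots,N-1$ give $N$ such values.
\end{proof}

\subsection{Images of Fano varieties}

\begin{proof}[Proof of Theorem~\ref{fano.thm}]
Start with the conic bundle of Theorem~\ref{main.thm}. The weights in (\ref{weights.say}) are all positive. Give $t$ the weight $M$, so that $\tilde\delta$ is homogeneous of degree $M$. Choose a prime $q>2pM$ and add a coordinate $w$ of weight $q$, with $\delta w=0$. Set
$$
U:=(W\times\A^1)\setminus\{0\},\qquad P:=U/\gm,\qquad T:=(U\times\p^1)/\gm.
$$
Then $P$ is a weighted projective space, and $T\to P$ is a morphism of $\q$-factorial projective toric varieties with $\rho(T/P)=1$ and 1-dimensional fibers. The derivations $y_1^{-m_1}\delta$ and $y_1^{-m_1}\tilde\delta$ have degree $0$. They induce derivations $\delta_P$ of $k(P)$ and $\delta_T$ of $k(T)$, which satisfy the assumption of (\ref{quot.say}) by Hochschild's formula. We get a morphism of $\q$-factorial projective varieties
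$$
\bar f\colon\bar X:=T/\delta_T\longrightarrow\bar Z:=P/\delta_P.
$$
As in Lemma~\ref{cb.lem}, it has 1-dimensional fibers, $\bar f_*\o_{\bar X}=\o_{\bar Z}$ and $\rho(\bar X/\bar Z)=1$.

Over $(w\neq0)$, the morphism $\bar f$ is $X/\mu_q\to Z/\mu_q$. Both actions are free in codimension 1 and $q\neq p$. Being klt or lc is invariant under such tame quotients \cite[2.42--43]{Kol13}. So $X/\mu_q$ is klt and $Z/\mu_q$ is not lc.

Near $(w=0)$, the variety $\bar X$ is the quotient by $\gm$ of a smooth open subset of $X\times\A^1$. Its affine coordinate rings are direct summands of regular rings, hence strongly $F$-regular \cite{HH89}. Thus $\bar X$ is also klt there by \cite{HW02}.

It remains to prove that $-K_{\bar X}$ is ample. Let $H$ be the pull-back of $\o_P(1)$ to $T$, and let $T_0=(t=0)$ and $T_\infty=(t=\infty)$. These divisors are disjoint and $T_0\sim_\q T_\infty+MH$. Hence $T_0$ is nef, and it is ample over $P$. The $\gm$-action is free in codimension 1, so
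$$
-K_T\sim_\q T_0+T_\infty+\bigl((p-2)M+m_1+m_2+q\bigr)H.
$$
Up to nonzero constants, the $2\times2$ minors formed from $\tilde\delta$ and the vector field of the $\gm$-action include
$$
wy_1^{m_1+1},\qquad wy_2^{m_2+1},\qquad y_1y_2\bigl(m_1y_1^{m_1}-m_2y_2^{m_2}\bigr).
$$
They have no common factor, so the two vector fields are independent in codimension 1. Therefore $(\delta_T)=-m_1\cdot(y_1=0)\sim_\q-MH$. By (\ref{rs.eq}), the pull-back of $-K_{\bar X}$ to $T$ is
$$
-K_T+(p-1)(\delta_T)\sim_\q 2T_0+(q+m_1+m_2-2M)H.
$$
This is ample since $q>2M$.
\end{proof}

\subsection{The dimension of the examples}

The order $\sqrt p$ in Theorem~\ref{main.thm} is optimal among singular quotients of the kind that we use.

\begin{prop}\label{sharp.prop}
Let $W$ be a smooth variety of dimension $n$ and $\delta$ a vector field with $\delta^p=0$. Assume that the zero set of $\delta$ is nonempty and has codimension $\geq2$. If $W/\delta$ is log canonical, then $p-1\leq\frac12n(3n-1)$.
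\end{prop}

\begin{proof}
Let $\mathfrak m$ be the maximal ideal of a zero of $\delta$. The action of $\delta$ on $\mathfrak m/\mathfrak m^2$ is nilpotent. So there are local parameters $z_1,\dots,z_n$ such that $\delta z_i\in(z_{i+1},\dots,z_n)+\mathfrak m^2$.

Let $E$ be the monomial divisor with $v_E(z_i)=n+i-1$. Since $v_E(\mathfrak m^2)=2n$, we have $v_E(\delta z_i)\geq v_E(z_i)+1$ for every $i$. Thus $s(E)\geq1$. Lemma~\ref{discr.lem} gives
$$
0\leq A(E,W)-(p-1)=\tfrac12n(3n-1)-(p-1).\qedhere
$$
\end{proof}

\end{document}
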